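\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,times}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\FO}{\textsl{FO}}
\newcommand{\adom}{\textsl{adom}}
\newcommand{\Mon}{\mathfrak{Mon}}
\newcommand{\Bip}{\mathfrak{Bip}}
\newcommand{\Groups}{\mathfrak{Groups}}
\newcommand{\struc}[1]{\langle #1\rangle}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A Short Proof of the Natural Generic Collapse\\
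for Infinite Databases with Built-In Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schweikardt's natural generic collapse
for $\NN$-embeddable databases over $\struc{\RR,<,+,\Mon_Q,\Groups}$, and with it
for arbitrary databases over $\struc{\NN,<,+,\Mon_Q}$. Here $\Mon_Q$ consists of
the subsets of a sparse set $Q\subseteq\NN$, and $\Groups$ of the additive groups
between $\ZZ$ and $\RR$. By shifting witnesses towards $0$ we confine all
quantifiers to $Q\cup[-1,1]$. On this set the duplicator only has to respect the
ordering and finitely many colors. All we need of $Q$ is that the ratios of its
consecutive elements tend to infinity, which is less than the original hypothesis.
We also show that the theorem fails for $\ZZ$-embeddable databases.
\end{abstract}

{\small\noindent{\bf Keywords:} natural generic collapse, infinite databases,
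Presburger arithmetic, Ehrenfeucht-Fra\"\i ss\'e games}

\section{Introduction}

The entries of a database are often numbers, and a query language may then offer
arithmetic on them. A query is \emph{order-generic} if its answer does not change
when the entries are moved in an order-preserving way. A \emph{collapse result}
says that arithmetic is of no use for such queries: if first-order logic can
express them at all, it can do so with the ordering alone.

For \emph{finite} databases the collapse holds over all o-minimal structures
\cite{BDLW}, over Presburger arithmetic \cite{BST} and certain expansions of it
\cite{Dud}, and over all structures of finite VC-dimension \cite{BB}. For
\emph{infinite} databases it can fail, and does so over $\struc{\QQ,<,+}$
\cite{BST}. Extending joint work with Lautemann \cite{LS}, Schweikardt \cite{Sch}
showed that it survives if the entries form an unbounded increasing sequence. Her
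theorem allows real addition, all subsets of a sparse set $Q$, and all groups
between $\ZZ$ and $\RR$ as built-in predicates. The proof refines a strategy of
Lynch \cite{Lyn} for the Ehrenfeucht-Fra\"\i ss\'e game with addition. It
maintains a five-part invariant on linear combinations, governed by four
recursively defined parameters. The strategy is then strengthened to reach $\RR$,
and adapted again for the subsets of $Q$.

The present paper replaces this construction with two short lemmas. The first
confines all quantifiers to $D=Q\cup[-1,1]$: a witness can be shifted towards $0$
in steps of a fixed integer length until it comes close to $0$ or to a root of one
of the linear terms of the formula. The second observes that on $D$ a linear term
with a large argument is dominated by its largest summand. What is left is a game
on a colored linear ordering. Addition, the groups and the subsets of $Q$ are
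handled together, directly over $\RR$. We use only the Ehrenfeucht-Fra\"\i ss\'e
theorem and Ramsey's theorem, and no quantifier elimination theorem.

The ingredients have a history. Restricting the quantifiers first and applying
Ramsey's theorem afterwards is the plan of Benedikt and Libkin \cite{BL}; see
\cite{PVV} for linear constraints over $\RR$. The closest arguments of this kind
treat $\struc{\NN,<,+}$ for finite databases or words \cite{Lib,RS,KS}. Shifting a
witness by a common period is the idea of Cooper's decision procedure \cite{Coo},
which Goodrick \cite{Goo} also uses underneath bounded quantifiers. Separating an
integer part from a bounded real part occurs in \cite{Wei} and in \cite{Sch}.
Domination by the largest summand is basic to the study of sparse predicates since
Semenov \cite{Sem} (see \cite{Ton,Oku} for recent work), and is used in
\cite[Lemma~6.8]{Sch}. The game on colored orderings comes from \cite{BILST} and
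\cite[Section~5]{Sch}. Our contribution is to see that Cooper's shift, with an
offset taken from $[-1,1]$, needs no finiteness, no nearest root and no case
distinction on residues, and therefore does the work of the whole strategy for
addition.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:collapse} states
the theorem. Sections~\ref{sec:mon} and~\ref{sec:plus} prove it.
Section~\ref{sec:var}, which is independent of that proof, treats the collapse for
existential sentences and answers a question of \cite{Sch} on $\ZZ$-embeddable
databases. Section~\ref{sec:concl} concludes.

\section{Notation and Standard Facts}\label{sec:notation}

A signature $\tau$ is a finite set of constant symbols and of relation symbols of
positive arity. In first-order formulas $+$ is a ternary relation. Structures
without constants may be empty. We write $\mathfrak A\approx_k\mathfrak B$ if the
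duplicator wins the $k$-round Ehrenfeucht-Fra\"\i ss\'e game on $\mathfrak A$ and
$\mathfrak B$, and we call the classes of $\approx_k$ \emph{$k$-types}. We use two
classical results.

\begin{description}
\item[Ehrenfeucht-Fra\"\i ss\'e (see \cite{EF}).] Over a finite signature,
$\mathfrak A\approx_k\mathfrak B$ holds iff $\mathfrak A$ and $\mathfrak B$ agree
on all sentences of quantifier depth at most $k$. There are finitely many
$k$-types, and each is defined by such a sentence.
\item[Ramsey.] If the $h$-element subsets of an infinite set are colored with
finitely many colors, then there is an infinite subset all of whose $h$-element
subsets have the same color.
\end{description}

\section{Collapse Results}\label{sec:collapse}

\subsection{Databases, Copies, and Genericity}

A \emph{context structure} $\cU=\struc{\UU,<,\Bip}$ is an infinite linear ordering
with a class $\Bip$ of built-in relations. A \emph{database} over $\UU$ is a
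$\tau$-structure $\A$ with universe $\UU$. Its \emph{active domain} $\adom(\A)$
consists of its constants and the entries of its tuples. We write $\struc{\cU,\A}$
for the expansion of $\cU$ by $\A$, and we put
$\A^\circ:=\struc{\adom(\A),<,\tau^{\A}}$.

\begin{definition}[Embeddable databases, copies, genericity]
A database is \emph{$\ZZ$-embeddable} if its active domain is order-isomorphic to
a subset of $\ZZ$ and each infinite strictly increasing (decreasing) sequence in it
is unbounded above (below) in $\UU$. It is \emph{$\NN$-embeddable} if, moreover,
the active domain is order-isomorphic to a subset of $\NN$.

A \emph{copy} of a $\ZZ$-embeddable $\A$ is a $\ZZ$-embeddable $\A'$ over $\UU$
with $(\A')^\circ\cong\A^\circ$. A sentence is \emph{generic on $\A$} if it has the
same truth value in $\struc{\cU,\A'}$ for all copies $\A'$ of $\A$.
\end{definition}

These active domains have no accumulation points in the Dedekind completion of
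$\UU$. So the copies of $\A$ are exactly its images under the ${<}$-preserving
mappings of \cite{Sch}, and our genericity is the ${<}$-genericity defined there.

\begin{definition}[Collapse, translation of strategies]\label{def:collapse}
Let $\Cl$ be a class of $\ZZ$-embeddable databases over $\UU$.
\begin{enumerate}[(a)]
\item $\cU$ has the \emph{natural generic collapse} on $\Cl$ if for every $\tau$
and every $\FO(<,\Bip,\tau)$-sentence $\varphi$ there is an $\FO(<,\tau)$-sentence
$\varphi'$ with
\[
  \struc{\cU,\A}\models\varphi\iff\A^\circ\models\varphi'
\]
for all $\A\in\Cl$ on which $\varphi$ is generic.
\item $\cU$ admits the \emph{translation of strategies} on $\Cl$ if for every
$\tau$ and every finite set $\Phi$ of $\FO(<,\Bip,\tau)$-sentences there is an $r$
such that any $\A,\B\in\Cl$ with $\A^\circ\approx_r\B^\circ$ have copies $\A',\B'$
for which $\struc{\cU,\A'}$ and $\struc{\cU,\B'}$ agree on $\Phi$.
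\end{enumerate}
\end{definition}

If $\Phi$ consists of the sentences defining the $k$-types over $<$, $\tau$ and a
finite part of $\Bip$, then (b) becomes the game formulation of
\cite[Definition~4.3]{Sch}. As observed there, (b) implies (a). Indeed, take $r$
for $\Phi=\{\varphi\}$. Let $\varphi'$ define the union of the $r$-types of the
structures $\B^\circ$, where $\B$ ranges over those members of $\Cl$ all of whose
copies satisfy $\varphi$. Let $\varphi$ be generic on $\A\in\Cl$. If $\A$ satisfies
$\varphi$, then $\A$ is one of these $\B$, so $\A^\circ\models\varphi'$. If
$\A^\circ\models\varphi'$, then by (b) some copy of $\A$ satisfies $\varphi$, and
hence $\A$ does.

\subsection{The Theorem}

Call an infinite set $Q=\{q_0<q_1<\cdots\}\subseteq\NN$ \emph{sparse} if
$q_{i+1}/q_i\to\infty$. Let $\Mon$ be the class of all subsets of $\UU$, let
$\Mon_Q$ be the class of all subsets of $Q$ (including $Q$), and let $\Groups$ be
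the class of all subgroups of $\struc{\RR,+}$ containing $1$.

\begin{theorem}[Main Theorem]\label{thm:main}
The translation of strategies, and hence the natural generic collapse, holds
\begin{enumerate}[(a)]
\item on $\ZZ$-embeddable databases over $\struc{\UU,<,\Mon}$, for every infinite
linear ordering $\struc{\UU,<}$;
\item on $\NN$-embeddable databases over $\cR:=\struc{\RR,<,+,\Mon_Q,\Groups}$, and
over its induced substructures on $\NN$, $\ZZ$ and $\QQ$, for every sparse $Q$.
\end{enumerate}
\end{theorem}

Every database over $\NN$ is $\NN$-embeddable. In view of the next remark, the
theorem thus contains Theorems 5.1, 6.10, 6.13 and 6.14 and
Corollary~9.1\,(a)--(c) of \cite{Sch}.

\begin{remark}[The conditions $W(\omega)$]
In \cite{Sch} the set $Q$ has to satisfy certain conditions $W(\omega)$. Among them
is the following. For arbitrarily large integers $c$ there is an $n$ such that
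every strictly increasing partial map $Q\to Q$ fixing $q_0,\dots,q_{n-1}$ preserves
the truth value of $cx<y$. For $i\ge n$, apply this to a map that fixes
$q_0,\dots,q_i$ and sends $q_{i+1}$ to an element above $cq_i$. We get
$cq_i<q_{i+1}$. So every set satisfying $W(\omega)$ is sparse. The congruence
conditions in $W(\omega)$ will not be needed.
\end{remark}

\section{How to Remove Monadic Predicates}\label{sec:mon}

A finite set of sentences mentions only finitely many predicates, so
Theorem~\ref{thm:main}\,(a) follows from the next proposition. The argument is that
of \cite{BILST} and \cite[Section~5]{Sch}, with some cases merged. We give it in
full because part (b) depends on it.

\begin{proposition}[Colored orderings]\label{prop:mon}
Let $\cU$ be an infinite linear ordering with finitely many unary predicates, and
let $k\ge1$. Any $\ZZ$-embeddable $\A,\B$ with $\A^\circ\approx_{k+1}\B^\circ$ have
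copies $\A',\B'$ with $\struc{\cU,\A'}\approx_k\struc{\cU,\B'}$.
\end{proposition}

\begin{proof}
Regard intervals as substructures of $\cU$, where in $[p,q)$ and $[p,\infty)$ the
point $p$ is named by a constant. Call $P\subseteq\UU$ \emph{homogeneous} if the
$k$-types of $(-\infty,p)$ and of $[p,\infty)$ do not depend on $p\in P$, and the
$k$-type of $[p,q)$ does not depend on $p<q$ in $P$. By Ramsey's theorem for
$h=1,2$, every infinite subset of $\UU$ has an infinite homogeneous subset.

A $\ZZ$-embeddable database partitions $\UU$ into the \emph{head}, which is the set
of points below all active elements, and one \emph{block} for each active $a$. This
block is $[a,a^+)$ if there is a next active element $a^+$, and $[a,\infty)$
otherwise.

\smallskip\noindent\textbf{Step 1.}
We choose copies $\A',\B'$ and a winning strategy in the $k$-round game on
$(\A')^\circ$ and $(\B')^\circ$, the \emph{small game}, such that
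\begin{itemize}
\item[$(*)$] the two heads have the same $k$-type, and so do the blocks of any two
elements that the strategy can match (in particular, of corresponding constants).
\end{itemize}
Two rounds detect whether an ordering is empty, has a minimum, or has a maximum. So
the two active domains are both empty, in which case $\A=\B$, or both finite and
nonempty, or both ordered like the same one of $\NN$, $-\NN$, $\ZZ$.

Suppose they are not ordered like $\ZZ$. Take an infinite homogeneous set $P$,
inside $\adom(\A)$ if that is infinite, and take copies with active domains in $P$.
The heads are both empty or both of the form $(-\infty,p)$ with $p\in P$. The
duplicator follows her strategy for $k+1$ rounds. As one round remains, she matches
a maximum only with a maximum. This gives $(*)$.

Suppose they are ordered like $\ZZ$. Spend one round to get $a,b$ with
$\struc{\A^\circ,a}\approx_k\struc{\B^\circ,b}$. Choose infinite homogeneous sets
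$P^-,P^+\subseteq\adom(\A)$ below and above $a$. Take the copies with active domain
$P^-\cup P^+$ in which $a$ and $b$ go to $p:=\max P^-$. The heads are empty. The
$k$-type of the block of $x$ depends only on whether $x<p$, $x=p$ or $x>p$, and the
strategy respects this. Again $(*)$ holds.

\smallskip\noindent\textbf{Step 2.}
On $\struc{\cU,\A'}$ and $\struc{\cU,\B'}$ the duplicator answers moves in a head
by a winning strategy for the two heads. If the spoiler moves in the block of $a$,
she finds the reply $b$ to $a$ in the small game. She then answers by a winning
strategy for the blocks of $a$ and $b$, resuming the same play whenever this pair
recurs. These local strategies preserve the unary predicates and the ordering
within each part. The small game preserves the ordering between blocks. Since left
endpoints are named, active elements are answered as in the small game, and
inactive elements by inactive ones. So $\tau$ is preserved as well.
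\end{proof}

\section{How to Remove Addition}\label{sec:plus}

Fix $\tau$ and a sparse set $Q$, and put
\[
  D\ :=\ Q\cup[-1,1].
\]

\subsection{Confining the Quantifiers to $D$}

A \emph{term} is a rational linear combination of variables and constant symbols of
$\tau$. Consider formulas built with Boolean connectives and quantifiers
$\exists z\in D$ from
\begin{itemize}
\item \emph{linear atoms} $t<0$, $t=0$ and $t\in G$, for terms $t$ and
$G\in\Groups$, and
\item \emph{data atoms} $R(\vec z)$, for relations $R\in\tau\cup\Mon_Q$ and
variables $\vec z$.
\end{itemize}
Such a formula is \emph{restricted} if all variables in its data atoms are bound.
Free variables range over all of $\RR$.

\begin{lemma}[Shifting witnesses]\label{lem:shift}
For every $\FO(<,+,\Mon_Q,\Groups,\tau)$-formula there is a restricted formula that
is equivalent to it in $\struc{\cR,\A}$ for all $\A$ with $\adom(\A)\subseteq Q$.
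\end{lemma}

\begin{proof}
We use induction on the formula. An atom $R(\vec x)$ with $R\in\tau\cup\Mon_Q$ is
equivalent to $\exists\vec z\in D\,\big(R(\vec z)\wedge\bigwedge_i z_i-x_i=0\big)$.
All other atoms can be written as linear atoms, and Boolean connectives are
immediate.

It remains to treat $\exists x\,\psi(x,\vec y)$ for restricted $\psi$. Let $\vec z$
list the bound variables of $\psi$, named apart from $x,\vec y$. Let $m\ge1$ be a
common denominator of the coefficients of $x$ in $\psi$. Write each term of $\psi$
in which $x$ has a coefficient $\lambda\ne0$ as
$\lambda\cdot\big(x-s(\vec y,\vec z)\big)$. Let $S$ consist of these terms $s$ and
the term $0$. We claim that, with fresh variables $\vec v,u$,
\begin{equation}\label{eq:shift}
  \exists x\,\psi(x,\vec y)\quad\iff\quad
  \bigvee_{s\in S}\ \exists\vec v\in D\ \ \exists u\in D\ \
  \psi\big(s(\vec y,\vec v)+mu,\ \vec y\,\big).
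\end{equation}
The right side is restricted, because $x$ occurs only in linear atoms. It clearly
implies the left side.

For the converse, fix $\A$ and values for $\vec y$. Call a real number
\emph{critical} if it equals $s(\vec y,\vec d)$ for some $s\in S$ and some $\vec d$
from $D$. Suppose that $a$ has distance greater than $m$ from every critical
number, and change the value of $x$ from $a$ to $a\pm m$. Whatever values in $D$
the variables $\vec z$ take, each term of $\psi$ keeps its sign and changes by an
integer. Since every $G\in\Groups$ contains $\ZZ$, no atom changes its truth value,
and so neither does $\psi$.

Now start from any witness $a$ for $\psi$. As long as it has distance greater than
$m$ from every critical number, move it by $m$ towards $0$. It remains a witness,
and the process stops because $0$ is critical. The final witness has the form
$s(\vec y,\vec d)+mu$ with $u\in[-1,1]$. This proves (\ref{eq:shift}).
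\end{proof}

\subsection{Linear Atoms on $D$}

In the next lemma, constant symbols are treated as variables.

\begin{lemma}[The largest summand decides]\label{lem:atoms}
For every finite set of linear atoms there is an integer $N\ge2$ such that their
truth values are preserved by every strictly increasing partial map
$\pi\colon D\to D$ which satisfies, for all $z$ in its domain,
\[
  \min(\pi(z),N)=\min(z,N)\qquad\text{and}\qquad\pi(z)-z\in N\ZZ.
\]
\end{lemma}

\begin{proof}
Let $m\ge1$ be a common denominator of all coefficients. Choose $C$ such that, for
each term $t$ that occurs, the absolute values of the coefficients of $mt$ sum to
at most $C$. As $Q$ is sparse, there is a multiple $N\ge2$ of $m$ such that
\[
  w>C\,|w'|\qquad\text{whenever } w,w'\in D,\ \ w'<w,\ \text{ and } w\ge N.
\]
Let $\vec z$ be a tuple from the domain of $\pi$. Then $t(\pi(\vec z))-t(\vec z)$
is an integer, so the atoms $t\in G$ are preserved. To compare signs, collect equal
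arguments and drop vanishing summands:
\[
  m\,t(\vec z)=\sum_i e_iw_i,\qquad m\,t(\pi(\vec z))=\sum_i e_i\,\pi(w_i),
\]
where $w_1>w_2>\cdots$ and the $e_i$ are nonzero integers with $\sum_i|e_i|\le C$.
If all $w_i$ are below $N$, then $\pi$ fixes them and the sums are equal. Otherwise
$w_1\ge N$ and $\pi(w_1)\ge N$, and both sums have the sign of $e_1$.
\end{proof}

\subsection{The Translation of Strategies}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b)]
We first work over $\RR$. Given a finite set $\Phi$ of sentences, let $\Psi$ be the
set of their restricted forms from Lemma~\ref{lem:shift}. Let $k\ge1$ bound the
quantifier depths in $\Psi$, and take $N$ from Lemma~\ref{lem:atoms} for the linear
atoms of $\Psi$. Let $\cQ$ be $\struc{Q,<}$ with the following finitely many unary
predicates: the members of $\Mon_Q$ that occur in $\Psi$, the singletons below $N$,
and the residue classes modulo $N$. We show that $r:=k+1$ works.

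Let $\A,\B$ be $\NN$-embeddable with $\A^\circ\approx_r\B^\circ$. Move their active
domains into $Q$ and apply Proposition~\ref{prop:mon} to $\cQ$. This yields copies
$\A',\B'$ inside $Q$ with
\[
  \struc{\cQ,\A'}\ \approx_k\ \struc{\cQ,\B'}.
\]
They are copies over $\RR$ as well, since infinite subsets of $Q$ are unbounded.

A sentence of $\Psi$ is an ordinary first-order sentence about the structure with
universe $D$ whose relations are given by the atoms of $\Psi$. Play the $k$-round
game on the two such structures obtained from $\A'$ and $\B'$. The duplicator
answers moves in $Q$ by her strategy above, and any other move by the same number.
The resulting map $\pi$, which includes the constants, fixes its arguments below
$N$. Its other arguments lie in $Q$ and go to numbers $\ge N$, in the same order
and with the same residues modulo $N$. By Lemma~\ref{lem:atoms}, $\pi$ preserves
the linear atoms. A data atom is preserved by the strategy if all its arguments are
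in $Q$, and is false on both sides otherwise. So the duplicator wins. Hence
$\struc{\cR,\A'}$ and $\struc{\cR,\B'}$ agree on $\Psi$, and therefore on $\Phi$.

Finally, let $\UU$ be $\NN$, $\ZZ$ or $\QQ$. This set is definable in $\cR$, since
$\ZZ,\QQ\in\Groups$ and $\NN=\{x\in\ZZ: x\le x+x\}$. Apply the argument above to the
relativizations to $\UU$ of the sentences in $\Phi$. The copies it produces lie in
$Q\subseteq\UU$, so they are copies over $\UU$.
\end{proof}

\begin{remark}[The number of rounds]
In (\ref{eq:shift}) only those $v_i$ that occur in $s$ have to be quantified. If all
terms have at most $\ell$ variables, one step thus adds at most $\ell$ to the
quantifier depth and leaves terms with at most $2\ell-1$ variables. Initially
$\ell=3$. So for sentences of depth $d$ over $\cR$, and data atoms of arity at most
$a\ge1$, we may take $r=2^{d+1}+d+a$. This is the same order of growth as in
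\cite[Proposition~6.11]{Sch}.
\end{remark}

\section{Variations}\label{sec:var}

\subsection{Existential Sentences with Arbitrary Predicates}

The remaining part (d) of \cite[Corollary~9.1]{Sch} also has a short proof. It uses
the standard derivation of the free set theorem from Ramsey's theorem (see
\cite{CGHJ} for that theorem).

\begin{theorem}[Existential collapse]
Over every context structure, Definition~\ref{def:collapse}\,(a) holds on
$\NN$-embeddable databases when both $\varphi$ and $\varphi'$ range over Boolean
combinations of existential sentences.
\end{theorem}

\begin{proof}
Let $X\subseteq\UU$ be ordered like $\NN$ and unbounded above. If there is no such
set, all $\NN$-embeddable databases are finite, and we put $X:=\UU$. In both cases
each $\NN$-embeddable database has a copy inside every infinite $P\subseteq X$. It
therefore suffices to find such a $P$ and a $\varphi'$ that agrees with $\varphi$
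on the databases inside $P$.

In each existential sentence of $\varphi$, name the constants by variables. Then
distinguish which variables are active and how these are ordered. Since
$\tau$-atoms with an inactive argument are false, we obtain a disjunction of
sentences
\[
  \exists\,y_1<\dots<y_h\in\adom\ \
  \big(\rho(\vec y)\ \wedge\ \exists\,x_1,\dots,x_n\notin\adom\ \
  \theta(\vec x,\vec y)\big).
\]
Here $\rho$ is quantifier-free over $\tau$, while $\theta$ does not mention $\tau$
and implies $x_i\ne y_j$ for all $i,j$. For each $\theta$, choose a witness
$\vec x=\vec f(\vec y)$ whenever $\exists\vec x\,\theta(\vec x,\vec y)$ holds in
$\cU$. By Ramsey's theorem there is an infinite $P\subseteq X$ on whose increasing
tuples each of the finitely many statements
\[
  \exists\vec x\,\theta(\vec x,\vec y)\qquad\text{and}\qquad
  f_i(y_0,\dots,y_{j-1},y_{j+1},\dots,y_h)\text{ is defined and equals }y_j
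\]
has a constant truth value. Those of the second kind are false, since two
increasing tuples from $P$ can differ in $y_j$ alone. So the chosen witnesses for
increasing tuples from $P$ avoid $P$. For databases inside $P$, each subformula
$\exists\,x_1,\dots,x_n\notin\adom\ \theta$ can thus be replaced by a fixed truth
value. This gives $\varphi'$.
\end{proof}

\subsection{No Collapse for $\ZZ$-Embeddable Databases}

It is asked in \cite[Section~9]{Sch} whether Theorem~\ref{thm:main}\,(b) extends to
$\ZZ$-embeddable databases. It does not, even without $\Mon_Q$ and $\Groups$.

\begin{proposition}
Neither $\struc{\ZZ,<,+}$ nor $\struc{\RR,<,+}$ has the natural generic collapse on
$\ZZ$-embeddable databases.
\end{proposition}

\begin{proof}
For $X,Y\subseteq\NN$ let $\A_{X,Y}$ have active domain $\ZZ$, split by unary
relations into a lower half $L=\{l_0>l_1>\cdots\}$ and an upper half
$H=\{h_0<h_1<\cdots\}$. Its other relations are the image of
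$\struc{\NN,+,\times,X}$ under $n\mapsto l_n$ and the image of
$\struc{\NN,+,\times,Y}$ under $n\mapsto h_n$.

Consider any copy. Using the built-in addition, call $(l,h)\in L\times H$ a
\emph{corner} if it is componentwise maximal with $l+h<0$. Each $h\in H$ occurs in
a pair with $l+h<0$, and each such pair lies below a corner. So there are
infinitely many corners. Being pairwise incomparable, they can be listed as
$(l_{i_n},h_{j_n})$ with $i_0<i_1<\cdots$ and $j_0<j_1<\cdots$. By G\"odel's coding
of finite sequences, one fixed formula defines the increasing enumeration of any
infinite set $I$ in $\struc{\NN,+,\times,I}$. Using it in both halves, we can define
\[
  l_n\ \mapsto\ l_{i_n}\ \mapsto\ h_{j_n}\ \mapsto\ h_n
\]
by a formula that depends neither on $X,Y$ nor on the copy. Hence some
$\FO(<,+,\tau)$-sentence expresses $X=Y$ in all copies. It is generic on every
$\A_{X,Y}$.

There are only finitely many $r$-types, so for each $r$ there are $X\ne Y$ with
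$\struc{\NN,<,+,\times,X}\approx_r\struc{\NN,<,+,\times,Y}$. Playing on the two
halves separately gives $\A_{X,X}^\circ\approx_r\A_{X,Y}^\circ$. So no
$\FO(<,\tau)$-sentence expresses $X=Y$ on the active domain.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:concl}

The collapse for addition reduces to the collapse for colored orderings through the
single equivalence (\ref{eq:shift}). That equivalence holds for every
$Q\subseteq\NN$, and sparseness enters only in Lemma~\ref{lem:atoms}. Some
hypothesis on $Q$ is necessary, since the collapse fails for the set of squares
\cite[Facts~3.8]{Sch}. For exactly which sets $Q$ does Theorem~\ref{thm:main}\,(b)
hold?

Our argument relies on the terms being linear. It does not address the question,
raised in \cite{Sch}, whether $\struc{\RR,<,+,\times}$ has the collapse on
$\NN$-embeddable databases.

\end{document}
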